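\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dg}{^\circ}

\begin{document}
\title{Monohedral tilings without convexity: universal bounds for neighbor numbers and vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monohedral tilings of the Euclidean plane by an arbitrary simple polygon or, more generally, by a piecewise smooth disk without cusps. We assume neither convexity nor periodicity, and different tiles may have different numbers of neighbors. By merging vertices along complementary angles, we prove that a positive proportion of the tiles have at most $46$ neighbors. The bound improves to the sharp value $21$ for every convex prototile, and for every nonconvex prototile whose angles, after pairs with sum $360\dg$ are cancelled, avoid fifteen explicit lists. We also prove that one absolute constant bounds the vertex degrees of all periodic tilings of this kind. Neither neighbor numbers nor vertex degrees admit such bounds for two prototiles.
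\end{abstract}

\section{Introduction}\label{sec:intro}

In a tiling of the plane by congruent disks, a tile shares an edge with at most six other tiles on average. Euler's formula gives no such bound when point contacts are counted, because a vertex may belong to arbitrarily many tiles. We ask whether congruence of the tiles supplies a bound that does not depend on their shape.

Earlier answers concern convex tiles with a common number $N$ of neighbors. Fejes T\'oth \cite{FT} gave examples with $N=6,7,8,9,10,12,14,16,21$. The last is the central subdivision of the equilateral triangular tiling into $30\dg$-$30\dg$-$120\dg$ triangles. Bezdek showed that this list is complete for side-to-side tilings; see \cite[Section 1]{YW}. Linhart \cite{Linhart} obtained the bound $21$ for packings in which every convex disk attains its Newton number. Recently Yang and Wang \cite{YW} proved $N\le21$ for all convex monohedral tilings with a common neighbor number and determined the equality case, answering a question in Adams's book \cite[p.~97]{Adams}. With two prototiles and nonconvex shapes, Friedman and van der Zwaag \cite{FZ} reached $N=32$ and $N=43$. For a single nonconvex prototile we know of no earlier bound independent of the shape.

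The methods for convex tiles use two facts: a convex tile has at most six corners, and each corner is a vertex of the tiling. A nonconvex tile may have any number of corners, and a corner may fill a notch of one neighbor without creating a vertex. Two tiles may also meet in a disconnected set.

A \emph{piecewise smooth disk} is a closed topological disk bounded by finitely many regular $C^1$ arcs, with all interior angles strictly between $0\dg$ and $360\dg$. Every simple polygon is an example. A \emph{corner} is a boundary point with angle different from $180\dg$. Two angles are \emph{complementary} if their sum is $360\dg$. List the angles at the corners, with repetition, and delete complementary pairs until none remains. The result is the \emph{reduced angle list}. For a convex polygon nothing is deleted, and for an L-shaped tromino four right angles remain.

A monohedral tiling by $P$ is a covering of the plane by congruent copies of $P$ with disjoint interiors; reflections are allowed. Distinct tiles are \emph{neighbors} if they have a common point. A \emph{vertex} is a point of at least three tiles, and its \emph{degree} is the number of these tiles. Densities and averages are taken in large concentric disks.

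Our main result is the following.

\begin{theorem}[Universal neighbor bound]\label{thm:main}
In every monohedral tiling by a piecewise smooth disk $P$, the tiles with at most $46$ neighbors have positive lower density. The same holds with $21$ in place of $46$ if $P$ is convex, or if the reduced angle list of $P$ is not one of the fifteen lists in Table~\ref{tab:exc}.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The exceptional lists. Here $\alpha$ is the smallest angle in degrees, and ``Bound'' is the neighbor bound proved for an arbitrary prototile with that list.}\label{tab:exc}
\smallskip
\begin{tabular}{ccc@{\qquad}ccc@{\qquad}ccc}
\toprule
Ratios & $\alpha$ & Bound & Ratios & $\alpha$ & Bound & Ratios & $\alpha$ & Bound\\
\midrule
$1:4:5$ & $18$ & $23$ & $1:4:6$ & $180/11$ & $25$ & $2:5:14$ & $120/7$ & $26$\\
$1:4:9$ & $90/7$ & $32$ & $1:6:14$ & $60/7$ & $46$ & $1:2:6$ & $20$ & $24$\\
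$1:3:7$ & $180/11$ & $26$ & $1:5:12$ & $10$ & $40$ & $3:5:16$ & $45/2$ & $22$\\
$1:6:8$ & $12$ & $32$ & $1:4:10$ & $12$ & $34$ & $2:3:10$ & $24$ & $22$\\
$1:5:7$ & $180/13$ & $28$ & $1:3:8$ & $15$ & $29$ & $1:6:8:9$ & $15$ & $25$\\
\bottomrule
\end{tabular}
\end{table}

In particular, a common neighbor number always satisfies $N\le46$, and $N\le21$ outside the exceptional lists. The value $21$ is attained by the central subdivision. It is also attained by nonconvex polygons: replace all long sides of that tiling by the same shallow, centrally symmetric zigzag. For convex tiles, Theorem~\ref{thm:main} removes the hypothesis of a common neighbor number from the upper bound in \cite{YW}. We have not decided whether a nonconvex prototile with an exceptional list can exceed $21$, and we do not treat cusps or wilder boundaries.

The same method bounds vertex degrees.

\begin{theorem}[Universal degree bound]\label{thm:degree}
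There is an absolute constant $Q$ with the following property. In every monohedral tiling by a piecewise smooth disk, the vertices of degree greater than $Q$ have density zero, and the upper average number of neighbors is at most $3Q/2+3$. If the tiling has two independent translational symmetries, every vertex has degree at most $Q$.
\end{theorem}

Our proof gives no numerical value of $Q$. The exceptional set of density zero is needed, as the radial tilings by thin isosceles triangles show. Proposition~\ref{prop:two} shows that both theorems fail for two polygonal prototiles.

The main new tool is Lemma~\ref{lem:merge}. It replaces the vertices of the tiling by a weighted system of vertex types that uses only the reduced angles, of which there are at most six, and whose degrees dominate the original ones. The angle-incidence argument applied to this system follows Rao \cite[Proposition 3]{Rao}. The four families of triples in Section~\ref{sec:three}, and the use of face curvature, appear for convex tiles in \cite{YW}. For the exceptional triangles we use a local counting form of Laczkovich's conjugate tilings \cite{Lacz}, together with stretches as in \cite{KPT}. No computer calculation is needed.

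Section~\ref{sec:basic} sets up the counting and proves the merging lemma. Sections~\ref{sec:four} and~\ref{sec:three} derive Table~\ref{tab:exc}. Section~\ref{sec:convex} treats the exceptional lists and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:degree} proves Theorem~\ref{thm:degree} and gives the example with two prototiles.

\section{Basic facts}\label{sec:basic}

Fix a monohedral tiling by a piecewise smooth disk $P$ of diameter $D$. By comparison of areas, the tiling is locally finite and the number $N(T)$ of neighbors of a tile $T$ is bounded in terms of $P$. At any boundary point, the angles of the incident tiles sum to $360\dg$. Write $q(z)$ for the degree of a vertex $z$, and $\mathcal V(T)$ for the set of vertices on $T$.

Three tiles have at most two common points, since otherwise $K_{3,3}$ could be drawn in the plane. Hence $m(T)=|\mathcal V(T)|$ is also bounded in terms of $P$. The finitely many closed sets $T\cap T'$ cover $\partial T$ and are disjoint away from the vertices. Each component of $\partial T\setminus\mathcal V(T)$ therefore lies in exactly one other tile; its closure is called an \emph{edge}. No other tile contains all of $\partial T$, so $m(T)\ge2$.

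\begin{lemma}[Neighbor count]\label{lem:count}
Every tile satisfies
\begin{equation}\label{eq:count}
N(T)\le\sum_{z\in\mathcal V(T)}(q(z)-2).
\end{equation}
\end{lemma}

\begin{proof}
Orient $\partial T$. At each $z\in\mathcal V(T)$, list the $q(z)-2$ incident tiles other than $T$ and the tile across the edge ending at $z$. Every neighbor $U$ contains a vertex of $T$. If $U$ is not listed there, it contains the preceding edge and hence the preceding vertex. Since $U$ does not contain all edges of $T$, it is listed somewhere.
\end{proof}

Let $B_R$ be the closed disk of radius $R$ about the origin, $\mathcal F_R$ the set of tiles contained in it, and $f_R=|\mathcal F_R|$. Then $f_R$ has order $R^2$, and only $O(R)$ tiles meet an annulus of fixed width about $\partial B_R$. These tiles carry $O(R)$ vertices, edges and corners. Implied constants may depend on $P$.

The \emph{type} of a vertex is the multiset of the angles of its incident tiles, including $180\dg$ for a tile that has no corner there. More generally, a type is any multiset $\tau$ of $q_\tau\ge3$ angles with sum $360\dg$, each equal to $180\dg$ or to an angle of $P$. There are finitely many types. Thus every sequence of radii tending to infinity has a subsequence along which the \emph{limiting weights}
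\[
x_\tau=\lim\frac{\#\{\text{vertices of type }\tau\text{ in }B_R\}}{f_R}
\]
all exist. Fix such a subsequence. Write $\tau(\varphi)$ for the multiplicity of the angle $\varphi$ in $\tau$, and $c(\varphi)$ for the number of corners of $P$ with angle $\varphi$.

\begin{lemma}[Euler and angle-incidence counts]\label{lem:euler}
We have
\begin{equation}\label{eq:euler}
\sum_{z\in B_R}(q(z)-2)=2f_R+O(R),
\end{equation}
where the sum is over vertices. Moreover, for $0\dg<\varphi<180\dg$,
\begin{equation}\label{eq:balance}
\sum_\tau(q_\tau-2)x_\tau=2,\qquad
\sum_\tau\bigl(\tau(\varphi)-\tau(360\dg-\varphi)\bigr)x_\tau=c(\varphi)-c(360\dg-\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Consider the plane graph formed by the boundaries of the tiles in $\mathcal F_R$, with $V$ vertices and $E$ edges. The interior of any other tile is connected, avoids this graph and leaves $B_R$. So the graph has exactly $f_R$ bounded faces. The tiles meeting $B_{R-D}$ contribute to a single component, so there are $O(R)$ components. Euler's formula gives $E-V=f_R+O(R)$. Also $2E=\sum_{z\in B_R}q(z)+O(R)$, and $B_R$ contains $V+O(R)$ vertices. This proves \eqref{eq:euler} and the first identity in \eqref{eq:balance}.

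Give each corner of angle $\varphi$ the charge $1$ and each corner of angle $360\dg-\varphi$ the charge $-1$. Every tile has total charge $c(\varphi)-c(360\dg-\varphi)$. A boundary point that is not a vertex belongs to exactly two tiles, with complementary angles, so its total charge is zero. Summing the charges by tiles and by points gives the second identity.
\end{proof}

Let $\theta=(\theta_1,\ldots,\theta_n)$ be the reduced angle list of $P$, in nondecreasing order. For $v\in\mathbb Z_{\ge0}^n$, we call $q=v_1+\cdots+v_n$ the degree of $v$.

\begin{lemma}[Merging of vertices]\label{lem:merge}
There are finitely many vectors $v\in\mathbb Z_{\ge0}^n$, called \emph{merged types}, with $q\ge3$ and $v\cdot\theta=360\dg$, and weights $y_v>0$ with the following properties. Writing $\av F=\sum_v y_vF(v)$, we have
\begin{equation}\label{eq:merged}
\av{v_i}=1\quad(1\le i\le n),\qquad \av1=\frac{n-2}2,
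\end{equation}
and, for every nondecreasing function $g$,
\begin{equation}\label{eq:dom}
\sum_\tau(q_\tau-2)g(q_\tau)x_\tau\le\av{(q-2)g(q)}.
\end{equation}
Moreover, $3\le n\le6$ and $\theta_1+\cdots+\theta_n=(n-2)180\dg$.
\end{lemma}

\begin{proof}
Consider all nonnegative weightings $(y_\tau)$ of the types that satisfy \eqref{eq:balance} and
\[
\sum_\tau(q_\tau-2)g(q_\tau)x_\tau\le\sum_\tau(q_\tau-2)g(q_\tau)y_\tau
\]
for every nondecreasing $g$. They form a compact set containing $(x_\tau)$. Choose one for which $\sum_\tau y_\tau$ is smallest.

Suppose that types $\sigma,\tau$ of positive weight contain angles $\varphi$ and $360\dg-\varphi$, respectively. We allow $\varphi=180\dg$ and $\sigma=\tau$. Remove one copy of $\varphi$ from $\sigma$ and one copy of $360\dg-\varphi$ from $\tau$, and unite the remaining multisets. The result $\rho$ is a type, and
\[
q_\rho-2=(q_\sigma-2)+(q_\tau-2).
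\]
Subtract a small $\eta>0$ from each of $y_\sigma,y_\tau$ and add $\eta$ to $y_\rho$. Both identities in \eqref{eq:balance} are preserved. So are the inequalities, because $q_\rho$ exceeds $q_\sigma$ and $q_\tau$. The total weight drops by $\eta$, a contradiction.

Hence the types of positive weight contain no angle $180\dg$, and together they use at most one value from each complementary pair. By \eqref{eq:balance}, the weighted number of occurrences of each value is then its multiplicity in the reduced list. Label each entry of a type by an index $i$ for which $\theta_i$ has that value, and divide the weight of the type equally among all such labelings. This gives vectors $v$ satisfying \eqref{eq:dom} and, by symmetry among equal values, $\av{v_i}=1$.

Now $\av q=n$ and $\av{q-2}=2$, so $\av1=(n-2)/2$. This number is positive and $\av{q-3}=(6-n)/2$ is nonnegative, so $3\le n\le6$. Finally, $\sum_i\theta_i=\av{v\cdot\theta}=360\dg\av1$.
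\end{proof}

Put
\[
S=\sum_{i=1}^n\left(\frac{360\dg}{\theta_i}-2\right),\qquad
\Phi(q)=(q-2)\min(q,23),
\]
and let $H$ be the largest degree of a merged type.

\begin{lemma}[Weighted bounds]\label{lem:bounds}
Along the fixed subsequence, the following hold.
\par\noindent\textup{(i)} The upper average of $N(T)$ is at most $\sum_\tau q_\tau(q_\tau-2)x_\tau\le\av{q(q-2)}$.
\par\noindent\textup{(ii)} $\av{q(q-2)}\le S$ and $\av{q(q-2)}\le6+(H-2)(6-n)/2$.
\par\noindent\textup{(iii)} If the proportion of tiles with at most $21$ neighbors tends to zero, then
\begin{equation}\label{eq:22}
\av{q(q-2)}\ge\av{\Phi(q)}\ge22.
\end{equation}
\end{lemma}

\begin{proof}
Sum \eqref{eq:count} over $\mathcal F_R$. A vertex of degree $q$ is counted at most $q$ times. Then \eqref{eq:dom} with $g(q)=q$ gives (i).

By the Cauchy--Schwarz inequality,
\[
q^2\le\Bigl(\sum_iv_i\theta_i\Bigr)\Bigl(\sum_i\frac{v_i}{\theta_i}\Bigr)=\sum_iv_i\frac{360\dg}{\theta_i}.
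\]
Also $q(q-2)\le3(q-2)+(H-2)(q-3)$. Weighted summation gives (ii).

Since $m(T)\ge2$, a tile with at least $22$ neighbors satisfies $\sum_{z\in\mathcal V(T)}\min(q(z)-2,21)\ge22$. Under the hypothesis of (iii), summation over the tiles gives
\[
\sum_\tau q_\tau\min(q_\tau-2,21)\,x_\tau\ge22.
\]
We have $q\min(q-2,21)\le\Phi(q)$, because $21q\le23(q-2)$ for $q\ge23$. Apply \eqref{eq:dom} with $g(q)=\min(q,23)$.
\end{proof}

The families below have the form $\theta=\theta^0+\alpha e$, where $\alpha=\theta_1$ and the coordinates of $e$ sum to zero. We call a merged type an \emph{excess type} if $v\cdot\theta^0>360\dg$, or equivalently $v\cdot e<0$. By \eqref{eq:merged}, $\av{v\cdot e}=0$. Hence, if there is no excess type, every merged type satisfies
\begin{equation}\label{eq:noexcess}
v\cdot e=0,\qquad v\cdot\theta^0=360\dg.
\end{equation}

\section{Proofs of the main theorems}

\subsection{Four, five and six reduced angles}\label{sec:four}

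\begin{proposition}\label{prop:four}
If $n\ge4$ and \eqref{eq:22} holds, then $\theta=(15\dg,90\dg,120\dg,135\dg)$.
\end{proposition}

\begin{proof}
The function $\Phi$ is convex up to $q=23$ and has slope $23$ afterwards. Its chords from $3$, $4$ and $5$ to $23$ therefore give
\begin{equation}\label{eq:chords}
\Phi(q)\le24q-69\ \ (q\ge3),\quad
\Phi(q)\le25q-92\ \ (q\ge4),\quad
\Phi(q)\le26q-115\ \ (q\ge5).
\end{equation}
The first inequality gives $\av\Phi\le69-21n/2$, so $n=4$.

Write $\theta=(\alpha,\beta,\gamma,\delta)$ and $v=(r,s,t,u)$. The angles sum to $360\dg$, and $\delta$ may exceed $180\dg$. We have $\av1=1$ and $\av q=4$. Lemma~\ref{lem:bounds}(ii) gives $H\ge18$, so $\alpha\le20\dg$. Let $p$ be the total weight of the merged types of degree three. The second inequality in \eqref{eq:chords} fails by $20$ at $q=3$. Hence $22\le8+20p$, that is, $p\ge7/10$.

Three different entries of $\theta$ sum to less than $360\dg$, so a merged type of degree three repeats an entry. If the entry is used three times, it equals $120\dg$. If it is used exactly twice, it equals the sum of the two unused entries. In both cases it is $\gamma$ or $\delta$. The types with $t\ge2$ have total weight at most $1/2$, and so do those with $u\ge2$. Both kinds must therefore occur in degree three, and
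\[
\gamma\in\{\alpha+\beta,\ 120\dg\},\qquad
\delta\in\{\alpha+\beta,\ 120\dg,\ \alpha+\gamma,\ \beta+\gamma\}.
\]
The first two choices of $\delta$ force $\gamma=\delta=120\dg>\beta$. Then every type of degree three has $t+u=3$, so $p\le2/3$, a contradiction. The remaining choices give the families in Table~\ref{tab:quad}.

\begin{table}[ht]
\centering\small
\caption{Four families of quadruples, with $0<\alpha\le20\dg$}\label{tab:quad}
\smallskip
\begin{tabular}{ccc}
\toprule
Family & $(\beta,\gamma,\delta)$ & Excess condition\\
\midrule
I & $(120\dg-4\alpha/3,\ 120\dg-\alpha/3,\ 120\dg+2\alpha/3)$ & $s+t+u\ge4$\\
II & $(90\dg-3\alpha/4,\ 90\dg+\alpha/4,\ 180\dg-\alpha/2)$ & $s+t+2u\ge5$\\
III & $(120\dg-2\alpha,\ 120\dg,\ 120\dg+\alpha)$ & $s+t+u\ge4$\\
IV & $(60\dg-\alpha/2,\ 120\dg,\ 180\dg-\alpha/2)$ & $s+2t+3u\ge7$\\
\bottomrule
\end{tabular}
\end{table}

In these families, \eqref{eq:noexcess} would give $s+t+u\le3,4,3,6$ and $r\le4,3,6,3$, respectively. This contradicts $H\ge18$, so there is an excess type. We solve $v\cdot\theta=360\dg$ for it.

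Family I has no solution, since $\beta>90\dg$. Family II has none, since $\beta,\gamma,\delta/2\ge75\dg$. In family III, $\beta\ge80\dg$ leaves $v=(0,3,1,0)$ with $\alpha=20\dg$, or $v=(r,4,0,0)$ with $\alpha=120\dg/(8-r)$ and $r\le2$. In family IV, $\beta,\gamma/2,\delta/3\ge50\dg$ forces $s+2t+3u=7$. Then $\alpha=120\dg/(s+u-2r)$, where the denominator is odd and at most $7$, so $\alpha=120\dg/7$.

Apart from the asserted quadruple, three possibilities remain:
\[
(20\dg,80\dg,120\dg,140\dg),\qquad
\frac{120\dg}7(1,5,7,8),\qquad \frac{120\dg}7(1,3,7,10).
\]
The first has $S<21$, contrary to \eqref{eq:22}. For the other two, $q\le21$. Put $\Delta=(q-3)(21-q)\ge0$, so that
\[
\av{q(q-2)}=\av{22q-63-\Delta}=25-\av\Delta.
\]
We have $\Delta=17$ for $q=4$ and $\Delta\ge32$ for $5\le q\le19$, while $q\ge20$ forces $s=0$.

For the ratios $1:5:7:8$ we have $s\le4$, and the only types of degree at most four are $(0,0,3,0)$, $(0,1,0,2)$ and $(1,1,1,1)$. Hence $\Delta\ge8s-4u$ for every type. For the ratios $1:3:7:10$ we have $s\le\min(q,7)$, and the types of degree three are $(0,0,3,0)$ and $(1,0,0,2)$. Hence $\Delta\ge4s$ for every type. In both cases $\av\Delta\ge4$, again contrary to \eqref{eq:22}.
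\end{proof}

\subsection{Three reduced angles}\label{sec:three}

\begin{proposition}\label{prop:three}
If $n=3$ and \eqref{eq:22} holds, then $\theta$ is one of the fourteen triples in Table~\ref{tab:exc}.
\end{proposition}

\begin{proof}
Write $\theta=(\alpha,\beta,\gamma)$ and $v=(r,s,t)$. Now $\av1=1/2$ and $\av q=3$. Lemma~\ref{lem:bounds}(ii) gives $H\ge13$, so $\alpha<30\dg$. If every merged type had $q\ge5$, then \eqref{eq:chords} would give $\av\Phi\le41/2$. So some merged type has $q\le4$. It has $t\ge3$, because $2\beta+2\gamma<360\dg$. Hence $360\dg$ equals $4\gamma$, $3\gamma+\alpha$, $3\gamma+\beta$ or $3\gamma$. These are the families R, A, B and C of Table~\ref{tab:tri}, named as in \cite{YW}.

\begin{table}[ht]
\centering\small
\caption{Four families of triples}\label{tab:tri}
\smallskip
\begin{tabular}{cccc}
\toprule
Family & $(\beta,\gamma)$ & Excess condition & Consequence of $S\ge22$\\
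\midrule
R & $(90\dg-\alpha,\ 90\dg)$ & $s+t\ge5$ & $\alpha<20\dg$\\
A & $(60\dg-2\alpha/3,\ 120\dg-\alpha/3)$ & $s+2t\ge7$ & $\alpha<22.5\dg$\\
B & $(90\dg-3\alpha/2,\ 90\dg+\alpha/2)$ & $s+t\ge5$ & $\alpha<20\dg$\\
C & $(60\dg-\alpha,\ 120\dg)$ & $s+2t\ge7$ & $\alpha\le24\dg$\\
\bottomrule
\end{tabular}
\end{table}

In each family, $S$ is a convex function of $\alpha$ and is at most $21$ at $\alpha=30\dg$. At the four thresholds in the last column, its values are $148/7$, $106/5$, $108/5$ and $22$. Since $S\ge22$ by Lemma~\ref{lem:bounds}(ii), the bounds in that column follow.

Equations \eqref{eq:noexcess} would give $q\le8,10,10,12$, respectively. As $H\ge13$, there is an excess type. Its angle equation determines $\alpha$ as follows.

For family R, $\beta>70\dg$ forces $(s,t)=(5,0)$. Thus $\alpha=90\dg/(5-r)$, so $\alpha=18\dg$.

For family A, $\beta,\gamma/2>45\dg$ forces $s+2t=7$. Thus $\alpha=180\dg/(14-3t-3r)$, and the denominator is $14$ or $11$.

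For family B, $\beta>60\dg$ forces $s+t=5$. Thus $\alpha=180\dg/(15-4t-2r)$, and the denominator is $15$, $13$ or $11$.

For family C, put $j=s+2t$. Since $\beta,\gamma/2\ge36\dg$, we have $7\le j\le10$. Moreover,
\[
\alpha=\frac{60\dg(j-6)}{s-r},\qquad \frac52(j-6)\le s-r\le j.
\]
The resulting values of $\alpha$, in degrees, are $60/7$, $10$, $12$, $15$, $120/7$, $20$, $45/2$ and $24$. Together, the four families give the fourteen triples.
\end{proof}

\subsection{The exceptional lists}\label{sec:convex}

A convex prototile is a polygon, because its boundary is a finite union of intersections with convex neighbors. Every corner of a tile is then a vertex. At most one tile has a straight angle at a given vertex. If there is such a tile, we call the vertex a \emph{half-vertex} and put $\varepsilon=1$; otherwise we put $\varepsilon=0$.

\begin{lemma}[Conjugate angles]\label{lem:conj}
Let $P$ be a scalene triangle with angles $180\dg p_i/\Lambda$, where $p_1,p_2,p_3$ are positive integers with sum $\Lambda$. Let $k$ be coprime to $2\Lambda$, and write
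\[
kp_i=\Lambda\nu_i+p_i',\qquad \nu_i\in\mathbb Z,\quad 0<p_i'<\Lambda.
\]
Suppose that $p_1'+p_2'+p_3'=\Lambda$. Then, at all but $O(R)$ vertices in $B_R$, the multiplicities $v_i$ of the three angles satisfy $\sum_iv_ip_i'\le2\Lambda$.
\end{lemma}

\begin{proof}
Call the side opposite the $i$th angle odd or even according to the parity of $\nu_i$. Let $\zeta=\exp(\pi\sqrt{-1}/\Lambda)$, and scale $P$ so that this side has length
\[
\frac{\sin(\pi p_i/\Lambda)}{\sin(\pi/\Lambda)}=\frac{\zeta^{p_i}-\zeta^{-p_i}}{\zeta-\zeta^{-1}}.
\]
The automorphism $\zeta\mapsto\zeta^k$ of $\mathbb Q(\zeta)$ sends this length to $(-1)^{\nu_i}\sin(\pi p_i'/\Lambda)/\sin(\pi k/\Lambda)$. Odd and even sides thus have images of opposite signs. So a nonempty sum of odd side lengths never equals a sum of even side lengths.

Link two sides of tiles if they overlap in a segment, and call a connected class of sides a \emph{stretch}. The sides of a stretch cover one segment, ray or line, once from each bank. At an end of the stretch, one side from each bank ends. Any other endpoint of its sides is a half-vertex at which two consecutive sides of one bank meet. Each half-vertex arises in this way from exactly one stretch. Call an end \emph{bad} if its two sides have different parities. Call a half-vertex a \emph{switch} if its two consecutive sides have different parities.

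Going along one bank of a bounded stretch and back along the other shows that the total number of its bad ends and switches is even. Two bad ends and no switch would make one bank odd and the other even, which is impossible. Hence a bounded stretch has at least as many switches as bad ends. Let $b(z)$ be the number of bad ends at the vertex $z$, and let $\sigma(z)$ be $1$ at a switch and $0$ elsewhere. Only $O(R)$ stretches meet $\partial B_R$, so
\begin{equation}\label{eq:switch}
\sum_{z\in B_R}(b(z)-\sigma(z))\le O(R).
\end{equation}

At a vertex $z$ we have $\sum_iv_ip_i=(2-\varepsilon)\Lambda$. Therefore
\[
w=\frac1\Lambda\sum_iv_ip_i'=k(2-\varepsilon)-\sum_iv_i\nu_i
\]
is a positive integer. Since $\nu_1+\nu_2+\nu_3=k-1$ is even, the number of odd sides at the $i$th corner has the parity of $\nu_i$. Thus $w-(2-\varepsilon)$ has the parity of the number of odd sides ending at $z$. The sides ending at $z$ are paired by their stretches, so this is the parity of $b+\sigma$. It follows that
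\[
J=w-(2-\varepsilon)+b-\sigma
\]
is even. From $w\ge1$ and $\sigma\le\varepsilon$ we get $J\ge-1$, and hence $J\ge0$.

Each tile contributes a total of $1$ to $\sum w$, and also a total of $1$ to $\sum(2-\varepsilon)$. With \eqref{eq:switch}, this gives $\sum_{z\in B_R}J\le O(R)$. So $J=0$ at all but $O(R)$ vertices, and at these $w=2-\varepsilon+\sigma-b\le2$.
\end{proof}

\begin{proposition}\label{prop:triangles}
If $P$ is a triangle with angles in Table~\ref{tab:exc}, then the upper average number of neighbors is at most $21$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:conj} with the data in Table~\ref{tab:conj}.

\begin{table}[ht]
\centering\small
\caption{Conjugate angles for the exceptional triangles}\label{tab:conj}
\smallskip
\begin{tabular}{cccc@{\qquad\quad}cccc}
\toprule
$p$ & $\Lambda$ & $k$ & $p'$ & $p$ & $\Lambda$ & $k$ & $p'$\\
\midrule
$(1,4,5)$ & $10$ & $3$ & $(3,2,5)$ & $(1,5,12)$ & $18$ & $5$ & $(5,7,6)$\\
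$(1,4,9)$ & $14$ & $5$ & $(5,6,3)$ & $(1,4,10)$ & $15$ & $23$ & $(8,2,5)$\\
$(1,3,7)$ & $11$ & $5$ & $(5,4,2)$ & $(1,3,8)$ & $12$ & $5$ & $(5,3,4)$\\
$(1,6,8)$ & $15$ & $23$ & $(8,3,4)$ & $(2,5,14)$ & $21$ & $5$ & $(10,4,7)$\\
$(1,5,7)$ & $13$ & $19$ & $(6,4,3)$ & $(1,2,6)$ & $9$ & $11$ & $(2,4,3)$\\
$(1,4,6)$ & $11$ & $15$ & $(4,5,2)$ & $(3,5,16)$ & $24$ & $11$ & $(9,7,8)$\\
$(1,6,14)$ & $21$ & $5$ & $(5,9,7)$ & $(2,3,10)$ & $15$ & $17$ & $(4,6,5)$\\
\bottomrule
\end{tabular}
\end{table}

Except for $p=(1,4,10)$, all $p_i'$ exceed $\Lambda/6$, so the lemma gives $v_1+v_2+v_3\le11$. For $p=(1,4,10)$, adding $\sum_iv_ip_i\le2\Lambda$ gives $9v_1+6v_2+15v_3\le60$, with the same conclusion. Hence every type with $x_\tau>0$ has degree at most $12$.

Inequality \eqref{eq:dom} with $g(q)=(q-3)/(q-2)$ gives $\sum_\tau(q_\tau-3)x_\tau\le3/2$. Consequently,
\[
\sum_\tau q_\tau(q_\tau-2)x_\tau\le3\sum_\tau(q_\tau-2)x_\tau+10\sum_\tau(q_\tau-3)x_\tau\le21.
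\]
This holds for every choice of the subsequence, and Lemma~\ref{lem:bounds}(i) applies.
\end{proof}

\begin{proposition}\label{prop:quad}
If $P$ is a convex quadrilateral with angles $\alpha=15\dg$, $\beta=90\dg$, $\gamma=120\dg$, $\delta=135\dg$ in some cyclic order, then the tiles with at most $21$ neighbors have positive lower density.
\end{proposition}

\begin{proof}
The angle multiplicities at a vertex satisfy $r+6s+8t+9u=24-12\varepsilon$. The only vertex type of degree greater than $19$ consists of $24$ angles $\alpha$. The vertex types of degree three are $\{\gamma,\gamma,\gamma\}$, $\{\beta,\delta,\delta\}$ and $\{\beta,\beta,180\dg\}$.

Define the face curvature by
\[
\kappa(T)=1-\sum_{z\in\mathcal V(T)}\left(\frac12-\frac1{q(z)}\right).
\]
It is bounded, and \eqref{eq:euler} gives $\sum_{T\in\mathcal F_R}\kappa(T)=O(R)$. As a function of $q-2$, the summand is increasing and concave and vanishes at zero. So moving units of $q-2$ to a vertex of largest degree does not decrease $\kappa$.

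Let $N(T)\ge22$, and use \eqref{eq:count}. If $m(T)\ge5$, comparison with the degrees $(3,3,3,3,20)$ gives $\kappa(T)\le-7/60$. If $m(T)=4$ and at least two degrees exceed three, comparison with $(3,3,4,20)$ gives $\kappa(T)\le-1/30$. Otherwise the degrees are $(3,3,3,24)$ and $\kappa(T)=1/24$; we then call $T$ \emph{positive}. A positive tile has no vertex inside a side, and its $\gamma$-corner has type $\{\gamma,\gamma,\gamma\}$.

Group the three tiles at each vertex of this type. The groups are disjoint. We claim that a group whose tiles all have at least $22$ neighbors has total curvature at most $-1/40$. Let $X,Y$ be the corners of $P$ adjacent to the $\gamma$-corner. At the center of the group, three sides leading to $X$ and three leading to $Y$ are paired along three rays. Some ray therefore carries one side of each kind.

If these sides have different lengths, the tile with the longer side has $m\ge5$. The total curvature is at most $-7/60+2/24=-1/30$.

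If they have equal lengths and $X$ or $Y$ is the $\alpha$-corner, their common far endpoint contains $\alpha$ and a different angle. Its degree is neither $3$ nor $24$, so neither tile is positive. The total curvature is at most $1/24-2/30=-1/40$.

In the remaining case, $P$ has consecutive corners $A,B,C,E$ with angles $\alpha,\beta,\gamma,\delta$, and $|BC|=|CE|$. We show that no tile is positive. The triangle $ABE$ has angles $60\dg$ at $B$ and $105\dg$ at $E$, so $|AB|>|AE|$. Suppose that the tile $ABCE$ is positive. Its neighbor across $AB$ has angle $\alpha$ at $A$, and the side of that neighbor along $AB$ cannot be shorter than $AB$. So the neighbor has angle $\beta$ at $B$. The third tile at $B$, which lies across $BC$, then has a straight angle at $B$. But this tile has angle $\gamma$ at $C$, and both its sides from $C$ have length $|BC|$, so it has a corner at $B$. This contradiction proves the claim.

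Suppose that the tiles with at most $21$ neighbors number $o(f_R)$ along some sequence of radii. Discard them, their groups, and the $O(R)$ groups only partly contained in $\mathcal F_R$. Every remaining tile outside the groups has $\kappa\le-1/30$. Hence $\sum_{T\in\mathcal F_R}\kappa(T)\le-f_R/120+o(f_R)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the tiles with at most $21$ neighbors have lower density zero. Choose the subsequence in Section~\ref{sec:basic} so that their proportion tends to zero. Then \eqref{eq:22} holds, and Propositions~\ref{prop:four} and~\ref{prop:three} place the reduced angle list in Table~\ref{tab:exc}. By Propositions~\ref{prop:triangles} and~\ref{prop:quad}, $P$ is not convex. This proves the assertion about $21$.

For each exceptional list, the bound printed in Table~\ref{tab:exc} is $\lfloor S\rfloor\le46$. If the tiles with at most $\lfloor S\rfloor$ neighbors had lower density zero, the upper average along a suitable subsequence would be at least $\lfloor S\rfloor+1$. This contradicts Lemma~\ref{lem:bounds}(i) and (ii).
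\end{proof}

\subsection{Vertex degrees and the case of two prototiles}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $3\le n\le6$ and $1\le\ell\le n$, and write $\mathbf1$ for a vector of ones. Call an $\ell\times n$ matrix $M$ of nonnegative integers \emph{admissible} if there are strictly positive vectors $a\in\mathbb R^n$ and $y\in\mathbb R^\ell$ with
\[
Ma=\mathbf1,\qquad y^{\mathsf T}M=\mathbf1^{\mathsf T},\qquad \sum_ia_i=\frac{n-2}2.
\]
Then also $\sum_jy_j=y^{\mathsf T}Ma=(n-2)/2$.

Every merged type $v^*$ is a row of an admissible matrix. Indeed, the nonnegative weightings of the merged types with $\sum_vy_vv=\mathbf1$ form a bounded polytope. By Lemma~\ref{lem:merge}, it has a point with $y_{v^*}>0$, and hence an extreme point with $y_{v^*}>0$. The types in the support of an extreme point are linearly independent. Take them as the rows, and put $a=\theta/360\dg$.

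Suppose that $M\ne M'$ are admissible matrices of the same size with $M\le M'$ in every entry. Take $a$ belonging to $M$ and $y'$ belonging to $M'$. Then
\[
\frac{n-2}2=\sum_jy'_j=y'^{\mathsf T}Ma<y'^{\mathsf T}M'a=\sum_ia_i=\frac{n-2}2,
\]
which is absurd. Dickson's lemma \cite{Dickson} states that a set of vectors in $\mathbb Z_{\ge0}^d$, no two of which are comparable entrywise, is finite. So there are only finitely many admissible matrices. Let $Q$ be their largest row sum. It does not depend on $P$ or on the tiling, and $H\le Q$.

Taking $g$ in \eqref{eq:dom} to be the indicator of $q>Q$ gives $x_\tau=0$ whenever $q_\tau>Q$. Lemma~\ref{lem:bounds} bounds the upper average number of neighbors by $3Q/2+3$. Both conclusions hold along a subsequence of every sequence of radii, and hence as $R\to\infty$. If the tiling has two independent translational symmetries, every vertex type that occurs has positive density. Its degree is therefore at most $Q$.
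\end{proof}

\begin{proposition}\label{prop:two}
For every $k\ge1$ there is a periodic tiling by two polygonal prototiles that has vertices of degree $4k$ and in which every tile has at least $4k$ neighbors.
\end{proposition}

\begin{proof}
Center a regular $4k$-gon of circumradius $1/3$ at each point of $\mathbb Z^2$, with four of its corners on the grid lines. Cut it into $4k$ congruent triangles meeting at the center. The closure of the remaining part of each unit square is a simple polygon, and these polygons are translates of one another. Each touches at least $4k$ triangles. Each triangle touches the other $4k-1$ triangles at its center and at least one of these polygons.
\end{proof}

\end{document}
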